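# Sharp tunneling asymptotics for the hard-core model on triangular lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Metropolis dynamics of the hard-core model on the $2K\times 3L$ triangular grid with periodic boundary conditions. Zocca found the exponential order of the tunneling times between its three maximum-occupancy configurations, on a fixed grid as the fugacity $\lambda$ grows. We prove an Eyring–Kramers formula for these times, with an explicit prefactor and relative error $O(N^{-1/4}\log^2N+N/\lambda)$, where $N$ is the number of sites. The formula is uniform in the volume. Except on very thin grids, it holds as soon as $\lambda/N\to\infty$. We show that this range is optimal, and that the error bound is optimal up to the logarithm.

## 1 Introduction

In the hard-core model, particles occupy pairwise non-adjacent sites of a graph, and a configuration with $n$ particles has probability proportional to $\lambda^n$. On a periodic triangular grid of suitable size there are three maximum-occupancy configurations. When $\lambda$ is large, the Metropolis dynamics rarely passes from one of them to another. The times needed to do so are the *tunneling times*.

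Zocca [13] showed that on a fixed $2K\times3L$ grid these times are $\lambda^{\Gamma+o(1)}$, with $\Gamma=\min\{K,2L\}+1$, and that they are asymptotically exponential. On square grids, the energy barrier was found in [11] and the critical configurations in [1]. These works leave the prefactor open. Sharp asymptotics are known on bipartite graphs whose two classes have different activities [7], where the transition is driven by a critical droplet. Slow mixing on the triangular lattice at fixed large $\lambda$ was proved in [5].

The closest sharp results are those of Kim and Seo for the Ising and Potts models without external field [9, 10]. On the square lattice of side $L$, they prove an Eyring–Kramers formula for $e^\beta\gg L^3$, while the ground states already carry the Gibbs measure for $e^\beta\gg L^{1/2}$.

In this paper we determine the mean tunneling time of the hard-core model up to a factor that tends to one. We do so in the whole regime in which the three stable configurations carry the Gibbs measure, apart from very thin grids. The prefactor comes from two domain walls that wind around the torus and diffuse. At least one of them is rough, and this makes the prefactor exponentially small in the width of the grid.

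We use the potential-theoretic approach to metastability [3, 4], which expresses the prefactor through a capacity. As in [9, 10], the capacity is estimated by a test function and a flow along a saddle plateau. Free triangles come from [13], and the first contour estimates are the usual Peierls ones. Light and heavy walls are familiar in physics [8], where the interfacial tension of this model has also been computed [2]. Corner flips of lattice paths are classical; see [12]. The main new ingredient is a count of the walls at every energy level that loses only a factor $O(N)$ per unit of energy.

## 2 Model description and main results

Let $K\ge2$ and $L\ge1$. The sites of the grid $\Lambda$ are the pairs $(i,j)\in\mathbb Z_{6L}\times\mathbb Z_{2K}$ with $i+j$ even; $i$ is the column and $j$ the row. The neighbors of $(i,j)$ are $(i\pm2,j)$ and $(i\pm1,j\pm1)$. A site has *color* $\mathbf a$, $\mathbf b$ or $\mathbf c$ according as $i\equiv0$, $1$ or $2\pmod 3$. The same letters denote the three stable configurations, each of which occupies all sites of one color. Put
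$$N=6KL,\qquad M=2KL,\qquad p=\min\{K,2L\},\qquad \Gamma=p+1 .$$

Let $\lambda=e^\beta\geq 1$. At each step the chain picks a uniform site. It adds a particle there if the site and its neighbors are empty, and it removes a particle found there with probability $1/\lambda$. We write $\tau^\sigma_A$ for the hitting time of $A$ from $\sigma$. The chain is reversible for the weights
$$\pi(\sigma)=\lambda^{-\Delta(\sigma)},\qquad \Delta(\sigma)=M-\#\{\text{particles of }\sigma\},$$
whose sum we call $Z$. Throughout, $C$, $c$, $C_i$ and the constants in $O(\cdot)$ are absolute. Define
$$\kappa_{\rm v}=\frac1K\binom{2K-2}{K-1},\qquad \kappa_{\rm h}=\frac{4}{9(3L-1)}\binom{3L}{L}^2,\qquad R=\frac{\kappa_{\rm v}}{\lambda^{K+1}}+\frac{\kappa_{\rm h}}{\lambda^{2L+1}} .$$

**Theorem 2.1 (Eyring–Kramers formula).** *There is a constant $C_0$ such that the following holds for all $K\ge2$, $L\ge1$ and*
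$$\lambda\ge\max\{C_0N,\;N^{50/p}\}.\tag{1}$$

(i) *The mean tunneling times satisfy*
$$\mathbb E\tau^{\mathbf a}_{\{\mathbf b,\mathbf c\}}=\frac12\,\mathbb E\tau^{\mathbf a}_{\mathbf b}=\frac NR\,\exp\Big(O\Big(\frac{\log^2N}{N^{1/4}}+\frac N\lambda\Big)\Big).$$

(ii) *Along any sequence $(K,L,\lambda)$ satisfying (1) with $\lambda/N\to\infty$, both tunneling times, divided by their means, converge in law to $\mathrm{Exp}(1)$.*

The second term in (1) matters only if $p<50$. The condition $\lambda/N\to\infty$ is necessary for the stable configurations to carry the measure, since $Z\ge3+3M/\lambda$.

On a fixed grid, we obtain the following refinement of the tunneling and spectral gap estimates of [13].

**Theorem 2.2 (Prefactor and spectral gap).** *For fixed $K$ and $L$, the limit $A(\Lambda)=\lim_{\beta\to\infty}e^{-\beta\Gamma}\,\mathbb E\tau^{\mathbf a}_{\{\mathbf b,\mathbf c\}}$ exists, and*
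$$A(\Lambda)=\frac{N}{\kappa_{\rm v}\mathbf 1_{K\le2L}+\kappa_{\rm h}\mathbf 1_{2L\le K}}\exp\big(O(N^{-1/4}\log^2N)\big).$$
*The spectral gap satisfies $e^{\beta\Gamma}\rho_\beta\to 3/(2A(\Lambda))$.*

Neither error term in Theorem 2.1 can be dropped.

**Theorem 2.3 (Sharpness).** *Let $K=L$.*

(i) *If $K$ is large and $\lambda\ge N^2$, then $\frac RN\,\mathbb E\tau^{\mathbf a}_{\{\mathbf b,\mathbf c\}}\le1-cN^{-1/4}$.*

(ii) *If $\lambda=\theta N$ with $\theta$ a large enough constant, then $\limsup_{K\to\infty}\frac RN\,\mathbb E\tau^{\mathbf a}_{\{\mathbf b,\mathbf c\}}\le1-\frac1{7\theta}$.*

The two terms of $R$ come from vertical and from horizontal walls. By Stirling's formula,
$$\kappa_{\rm v}\sim\frac{4^{K-1}}{\sqrt\pi\,K^{3/2}},\qquad \kappa_{\rm h}\sim\frac{(27/4)^{2L}}{9\pi L^2}.$$
In growing volumes the lower energy barrier therefore need not win. For instance, if $K=2L-1$ and $\lambda=N^2$, the horizontal term exceeds the vertical one by a factor exponential in $K$.

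We do not obtain a closed form for $A(\Lambda)$ on an individual grid, and we do not treat other boundary conditions. Section 3 estimates the relevant capacity, and Section 4 deduces the three theorems.

## 3 Energy landscape analysis

For each particle $x$ of a configuration $\sigma$, join $\sigma$ to $\sigma-x$ by an edge $e$ of conductance $c_e=\lambda^{-\Delta(\sigma)-1}$. Set
$$\mathcal E(f)=\sum_ec_e|\nabla_ef|^2,\qquad \mathrm{cap}=\min\{\mathcal E(f): f(\mathbf b)=1,\ f(\mathbf a)=f(\mathbf c)=0\}.$$
The minimizer $h(\sigma)$ is the probability, starting from $\sigma$, of reaching $\mathbf b$ before $\{\mathbf a,\mathbf c\}$.

**Theorem 3.1 (Partition function and capacity).** *Under (1):*

(i) $Z=3+O(N/\lambda+\lambda^{-p/7})$;

(ii) $\mathrm{cap}=R\exp\big(O(N^{-1/4}\log^2N+N/\lambda)\big)$.

By [13, Theorem 3.1(ii)], the least value of $\max\Delta$ along a path between two stable configurations is $\Gamma$. Hence $\mathrm{cap}$ and $R$ are both of order $\lambda^{-\Gamma}$ on each fixed grid, and (ii) holds for bounded $N$. Except in Lemma 3.2, we therefore assume that $N$ is large. We assume (1) throughout this section, and often use
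$$p^2\le M,\qquad R\ge c\,4^pp^{-2}\lambda^{-p-1}.$$

Subsections 3.1 and 3.2 describe and count the configurations near the bottleneck. Subsection 3.3 builds a family of reference paths, which gives the lower bound on the capacity. Subsection 3.4 gives the upper bound.

### 3.1 Geometrical properties of hard-core configurations

A triangular face is *blocked* if one of its vertices is occupied, and *free* otherwise. Each particle blocks a hexagon of six triangles, and these hexagons do not overlap. So $\sigma$ has $6\Delta(\sigma)$ free triangles.

The components of the union of the closed free triangles are the *clusters*. The size $|U|$ of a cluster is its number of triangles. The components of the complement are the *regions*. Blocked triangles with a common edge are blocked by particles of the same color [13, Remark 1], so each region has a color. A boundary edge of a region joins sites of the other two colors. In particular, a nonempty set of free triangles determines the configuration.

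A cluster or region *winds* if it contains a non-contractible loop. Other clusters are called *contractible*. A color *winds* if one of its regions does. Adding a particle cannot stop a color from winding.

**Lemma 3.2 (Contractible clusters).**

(i) *The size of a contractible cluster is a multiple of 6, and equals 6 only for a single empty hexagon.*

(ii) *There is a configuration $\hat\sigma$ whose clusters are exactly the winding clusters of $\sigma$. Given $\hat\sigma$, at most $(CN)^k$ configurations $\sigma$ have $\Delta(\sigma)=\Delta(\hat\sigma)+k$.*

(iii) *For $F\ge1$, the configurations whose winding clusters have total size at least $F$ have total weight at most $C\lambda^{-F/7}$.*

*Proof.* Lift a contractible cluster $U$ to the plane and fill in its holes, obtaining its *hull*. The points just outside the hull lie in a single region, say of color $\mathbf x$. No boundary edge of the hull has an endpoint of color $\mathbf x$. So the hull is a union of hexagons centered at sites of that color, and we may erase $U$ by filling the hull with them. Erasing clusters from the innermost outwards defines $\hat\sigma$ and shows that 6 divides $|U|$.

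Each triangle of $U$ has at most one side on the boundary of the hull. The hull therefore has perimeter at most $|U|$. This finishes (i), and also shows that the hull has area $O(|U|^2)$.

At most $C^n$ connected sets of $n$ triangles contain a given triangle. In (ii) there are at most $k$ contractible clusters, of total size $6k$, and the bound follows.

A winding cluster crosses all rows or all columns, so its size is at least $p$. The number of families of winding clusters of total size $n$ is thus at most $(2N)^{n/p}C^n\le(C\lambda^{1/50})^n$. By (ii), each family accounts for weight at most $2\lambda^{-n/6}$. Summing over $n\geq F$ gives (iii). ∎

A *strip* is the band between two consecutive rows. Index its triangles by the column of their apex. A particle in column $i$ of either row blocks the triangles $i-1,i,i+1$. Consecutive particles separated by $d$ free triangles are therefore $3+d$ columns apart. This gives:

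**(S)** Moving to the right along a strip, the color increases by 1 modulo 3 at each free triangle.

Rotation by $120^\circ$ about a site preserves colors. So (S) also holds for slanted strips traversed in direction $(-1,1)$ or $(-1,-1)$.

Consider a *gap* of a row, between consecutive particles in columns $0$ and $g$. Each adjacent row has some number $k$ of particles in the gap. They lie in odd columns of $[3,g-3]$, at mutual distance at least 4, and leave $g-3-3k$ triangles of the strip free. The table lists all cases with at most three free triangles.

| $g$ | particles in the adjacent row | free triangles |
|---|---|---|
| 4 | none | 2 |
| 6 | 3, or none | none, or 2,3,4 |
| 8 | 3, or 5 | 5,6, or 2,3 |
| 10 | 3,7 | 5 |
| 12 | 3,7, or 3,9, or 5,9 | 5,9,10, or 5,6,7, or 2,3,7 |
| 14 | 3,7,11 | 5,9 |
| 18 | 3,7,11,15 | 5,9,13 |

Maximal groups of one, two or three consecutive free triangles in a strip are *singles*, *pairs* and *triples*. A pair is a rhombus with long diagonal $(3\zeta,1)$, and we call $\zeta=\pm1$ its *letter*.

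A row is *calm* if its two strips contain the same number $q\in\{1,2,3\}$ of free triangles. When $q=3$, we also require that some site of the row be a vertex of a free triangle in each strip.

**Lemma 3.3 (Calm rows).** *At a calm row, one of the following occurs.*

(a) *There is no triple, and every single continues in the same column. A pair, if present, continues as a pair, and the two long diagonals meet at the center of a gap of length 8.*

(b) *We have $q=3$, and the free triangles of both strips lie in one gap of length 6 or 12.*

*Proof.* In each gap, the numbers of free triangles above and below are congruent modulo 3. If one strip has three in a single gap, so does the other, and the common vertex forces it to be the same gap. Otherwise the numbers agree gap by gap. The claim can now be read from the table. ∎

We call a row of type (b) a *knot*. Pairs linked by rows of type (a) form a *chain*, which is a lattice path with steps $(\pm3,1)$ through sites of one color.

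An empty site is *loose* if it has exactly one occupied neighbor. Equivalently, it is a vertex of exactly four free triangles. By the table, a column of singles has no loose site. A chain has one loose site at each turn, and the occupied neighbor of that site lies in the same row.

Let $\mathcal S$ be the set of configurations in which $\mathbf b$ and at least one other color wind. Disjoint simple non-contractible loops on a torus are parallel. So in such a configuration, winding regions and winding clusters alternate around the torus, all in one primitive homology class $\pm w$. We call these clusters *walls*.

Lift a wall to the cylinder $\mathbb R^2/\mathbb Zw$. Filling its complement as in Lemma 3.2 gives a configuration on the cylinder with no other free triangles. Take a family of $n$ parallel strips crossing the cylinder. By (S), each contains $q+3s_j$ triangles of the wall, with $s_j\ge0$. Here the *charge* $q\in\{1,2,3\}$ is the jump in color across the wall. We call $s=\sum_js_j$ the *defect*, so the wall has size $qn+3s$.

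Call $\sigma\in\mathcal S$ *short* if its walls have total size less than $15p/2$.

**Lemma 3.4 (Short configurations).** *A short configuration is of one of three types.*

- (V) *It has two vertical walls, with $n=2K$: a light one of charge 1 and a heavy one of charge 2.*
- (V3) *It has three light vertical walls.*
- (H) *It has two horizontal walls. Each has charge 2 for one family of $n=3L$ slanted strips.*

*In all cases $p\le n\le3p$.*

*Proof.* For any family of strips, the charges of the walls add up to a positive multiple of 3.

If $w$ is neither vertical nor horizontal, one slanted family has at least $3L+K\ge5p/2$ strips. The total size is then at least $15p/2$.

If $w$ is vertical, the charges must add up to exactly 3, which gives (V) or (V3).

If $w$ is horizontal, the two slanted families cross each wall in opposite directions, so one of them gives charge at least 2. Each wall has size at least $6L$, so there are exactly two. Their two sides have different colors, which gives (H).

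The bounds on $n$ follow from the bound on the total size. ∎

Set $(r,\kappa)=(K,\kappa_{\rm v})$ in the vertical cases and $(r,\kappa)=(2L,\kappa_{\rm h})$ in case (H). If the contractible clusters have total size $6k$, then
$$\Delta(\sigma)=r+m,\qquad m=k+\tfrac12\sum_{\text{walls}}s .\tag{2}$$
We call the integer $m\geq0$ the *excess*.

### 3.2 Counting winding clusters

We rotate each horizontal wall so that the strips of Lemma 3.4 become horizontal. Its period becomes $w=(\pm3L,3L)$. Put $B=1$, $\binom{2K}K$ or $\binom{3L}L$ for light, heavy or horizontal walls, respectively. The *width* of a wall is its extent on the cylinder in the direction perpendicular to $w$.

Both counts below use the same encoding. Let $W$ be a cluster with $q+3s_j$ triangles in strip $j$, and choose a root triangle. Call *special* the strip of the root and all strips with $s_j>0$. There are at most $s+1$ special strips, and they contain $O(s+1)$ triangles. The other strips form at most $s+1$ *runs* of consecutive strips.

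Suppose that the part of $W$ in each run is divided into at most three *pieces* that do not touch each other. Regard each triangle of a special strip as a piece too. Then:

**(E)** Given the root, the special strips, and the shapes of the pieces up to horizontal translation, there are at most $C^{s+1}$ possibilities for $W$.

Indeed, pieces touch only at triangles lying in a special strip or in the first or last strip of a run. There are $O(s+1)$ such triangles. Explore $W$ from the root. At each such triangle, record which of its twelve neighbors belong to $W$, and how any newly reached piece is attached.

**Lemma 3.5 (Number of walls).** *Fix a kind of wall from Lemma 3.4.*

(i) *There are at most $C\frac Nn B\,(Cn)^s$ walls of defect $s$.*

(ii) *If $s\le2\log N$, the number of those of width greater than $D:=C_1\sqrt p\,\log^2N$ is at most $N^{-10}$ times the bound in (i).*

(iii) *A wall of defect zero is a column of singles if it is light, and a closed chain otherwise.*

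*Proof.* There are $2N$ choices for the root, and each wall has at least $n$ roots. There are at most $(n+1)^s$ choices for the other special strips.

By Lemma 3.3, a run of a light wall is a column of singles. So (E) gives (i), and the width is $O(s+1)$.

For charge 2, a run is either one chain or two columns of singles. Two columns of singles do not touch each other, and (iii) follows. Record the type of each run. Record also a word $\zeta\in\{\pm1\}^n$ that consists of the letters on the chains, alternates on the other runs, and is arbitrary on special strips.

Inside a piece, the horizontal displacement between two strips is three times the sum of the intervening letters, up to $O(1)$. Follow a non-contractible loop that visits each piece at most once. Writing $w_1$ for the horizontal component of $w$, we get
$$\Big|3\sum_j\zeta_j-w_1\Big|\le C(s+1).$$
Exactly $B$ words have sum $w_1/3$, and their proportion of plus signs is $1/3$, $1/2$ or $2/3$. So at most $C^{s+1}B$ words satisfy this inequality. With (E), this proves (i).

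For (ii), take independent letters with mean $w_1/(3n)$. Each word just counted has probability at least $C^{-s-1}/((n+1)B)$. By Hoeffding's inequality [6], the sum over some cyclic interval differs from its mean by more than $\sqrt p\log N$ with probability at most
$$2n^2\exp\big(-\tfrac16\log^2N\big).$$
For all other words, each of the $O(\log N)$ pieces has width $O(\sqrt p\log N)$. ∎

The chain can also change phase without entering $\mathcal S$. Let $\mathcal N$ be the set of configurations $\eta$ in which no color winds, but such that $\mathbf b$ winds in $\eta+x$ for some site $x$. The next lemma shows that this route is negligible.

**Lemma 3.6 (No winding color).** *We have $\sum_{\eta\in\mathcal N}\pi(\eta)\le CR/N^2$.*

*Proof.* **Step 1: $\Delta(\eta)\ge p+1$.** No horizontal strip of $\eta$ is fully blocked. By (S), each contains at least three free triangles, so $\Delta(\eta)\ge K$. It remains to exclude $\Delta(\eta)=K\le2L$.

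In that case, the two strips containing $x$ are fully blocked in $\eta+x$, by particles of color $\mathbf b$. So each of the $2L$ columns of color $\mathbf b$ contains a particle of $\eta+x$.

By [13, Lemma 3.3(ii)], a column of color $\mathbf b$ and its two adjacent columns hold at most $K$ particles. They hold fewer if the middle column is neither empty nor full. Since $\Delta(\eta+x)<2L$, some column of color $\mathbf b$ is full in $\eta+x$. It is not full in $\eta$, so it is the column of $x$.

Thus $x+(0,2)$ is occupied. Its hexagon joins those at $x+(\pm3,1)$, so $\mathbf b$ winds horizontally in $\eta$. This is a contradiction.

**Step 2: reduction to one cluster.** Since no region winds, the boundary curves of a thin neighborhood of a winding cluster are all contractible. Hence $\hat\eta$ has exactly one cluster $W$, and $W$ meets every non-contractible loop. In particular, $W$ meets every column and has $3+3s_j$ triangles in strip $j$. Every row between two strips with $s_j=0$ is calm. Put $s=\sum_js_j$, so that $|W|=6K+3s$.

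By Lemma 3.2(iii) and (1), the configurations with $|W|\ge15p/2+7$ have weight at most
$$C\lambda^{-15p/14-1}\le CR/N^3.$$
For the others, $\max\{6K,2L\}\le|W|=O(p)$. Hence $N=O(p^2)$, and $p$ is large.

**Step 3: the cluster contains long displacements.** By Lemma 3.3, a run without knots consists of three columns of singles, or of a column of singles and a chain, or of one triple.

In a run with knots, consider a knot whose gap is centered at column $z$. By the table, the next strip has one of the following:

- a triple centered at $z$;
- a single at $z-1$ with a pair on its right;
- a single at $z+1$ with a pair on its left.

The single stays in its column until the next knot. That knot is therefore centered at $z$ again, unless the chain has traveled around the torus in between.

If some chain travels around the torus, it contains an interval whose letters have absolute sum at least $2L-C$. Otherwise, each run meets at most $3(\ell_1+\ell_2)+C$ columns. Here $\ell_1,\ell_2$ are absolute sums of letters over two disjoint, possibly empty, intervals of its chains; for a run with knots, take the largest excursions to the left and to the right of $z$.

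Now $W$ meets all $6L$ columns. In either case, we can mark at most $2(s+1)$ disjoint intervals of chains, and give each a sign, so that the signed sum $\Sigma$ of their letters satisfies
$$\Sigma\ge2L-C(s+1).$$

**Step 4: counting.** Record the special strips, the first knot of each run, and the marked intervals with their signs. This takes at most $6(s+1)$ labeled marks. Since $\binom{2K+j}{j}\le\delta^{-j}(1-\delta)^{-2K-1}$ for $0<\delta<1$, there are at most $C^{s+1}1.01^K$ ways to place them.

Treat each run with knots as one piece. The shapes of all pieces are then determined by $O(1)$ data per run and one choice per strip. Before the first knot of a run, the choice is the letter of the pair. After it, the choice is one of at most three entries of the table. In a marked interval, it is a letter.

Let $\gamma=(3+\sqrt5)/2$, so that $\gamma+\gamma^{-1}=3$. The sum of $\gamma^\Sigma$ over all sequences of choices is at most $3^{2K}$. By Step 3 and (E), the number of clusters $W$ with a given $s$ is at most
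$$N\,C^{s+1}\,9.09^K\gamma^{-2L}.$$
By Lemma 3.2(ii), the number of corresponding $\eta$ with $\Delta(\eta)=K+m$ is at most $(CN)^{m+1}9.09^K\gamma^{-2L}$.

Note that $9.09/\gamma<3.5$. If $K\le2L$, sum over $m\ge1$, which Step 1 allows. If $K>2L$, sum over $m\ge0$ and use $(9.09/\lambda)^{K-p}\le9.09/\lambda$. In both cases the weight is at most $CN^2\,3.5^p\lambda^{-p-1}$. This is $O(R/N^2)$, because $N=O(p^2)$ and $R\ge c4^pp^{-2}\lambda^{-p-1}$. ∎

### 3.3 Reference paths

**Proposition 3.7 (Lower bound).** *We have $\mathrm{cap}\ge R\,\big(1-O(N^{-1/2}\log^3N)\big)$.*

*Proof.* Write $a(\ell,t)=(3\ell,2t-\ell)$ and $b(\ell,t)=(3\ell+1,2t-\ell+1)$. The neighbors of $b(\ell,t)$ of color $\mathbf a$ are
$$a(\ell,t),\qquad a(\ell,t+1),\qquad a(\ell+1,t+1).$$
In the coordinates $(\ell,t)$, the horizontal period of the torus is $(r,k)=(2L,L)$. After a rotation by $120^\circ$, the vertical period is $(r,k)=(K,0)$. Fix one of these two cases, and let $\kappa$ be the corresponding constant.

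We may assume $r\le5p/4$. Otherwise the corresponding term of $R$ is at most $7^r\lambda^{-r-1}=O(R/\lambda)$, and we omit it. Let $T$ be the other generating period, oriented towards increasing $t$.

**Profiles.** A *profile* is a pair $(u,v)$ of integer sequences, taken modulo the simultaneous action of $T$, such that
$$u_{\ell+r}=u_\ell+k,\qquad v_{\ell+r}=v_\ell+k,\qquad 1+u_\ell-u_{\ell+1}\ge0,\qquad v_{\ell+1}-v_\ell\ge0 .$$
We call the last two expressions the *increments*. With $u'=Tu$, put
$$d_\ell=v_\ell-u_\ell,\qquad d'_\ell=u'_\ell-v_\ell-1 .$$
Then $\sum_{\ell=1}^r(d_\ell+d'_\ell+1)=M$.

If all $d_\ell,d'_\ell\ge0$, occupy $b(\ell,t)$ for $u_\ell\le t<v_\ell$ and $a(\ell,t)$ for $v_\ell<t<u'_\ell$. This gives a hard-core configuration with $\Delta=r$. Call the profile *open* if all $d_\ell,d'_\ell\ge1$. Then both colors wind along the chosen period, and the configuration determines the profile.

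A *move* raises one $v_\ell$ or lowers one $u_\ell$ by one, periodically, provided the result is a profile. It raises one $d_\ell$ and lowers one $d'_\ell$. Between configurations, a move consists of removing a particle of color $\mathbf a$ and adding one of color $\mathbf b$. It thus uses two edges of conductance $\lambda^{-r-1}$.

The number of moves out of a profile and the number of moves into it both equal the number of nonzero increments in a period. Match incoming with outgoing moves at each profile. This splits all moves into $Q$ bi-infinite paths with no move in common. Along each path, $\sum_{\ell=1}^r d_\ell$ increases by one at each step.

The increments of $u$ and $v$ are compositions of $r-k$ and $k$ into $r$ nonnegative parts. Their numbers are
$$U=\binom{2r-k-1}{r-k},\qquad V=\binom{r+k-1}{k}.$$
Each pair of compositions is realized by $M/r$ profiles with $\sum d_\ell$ in a given window of $r$ consecutive values. Likewise, it is realized by $M/r$ profiles with a given value of $\min d$, or of $\min d'$. Counting the moves out of one window gives
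$$Q=\frac Mr\left[U\binom{r+k-2}{k-1}+V\binom{2r-k-2}{r-k-1}\right]=M\kappa ,\tag{3}$$
where $\binom{\cdot}{-1}=0$. Since every profile has a move, we also have $Q\ge MUV/r^2$.

**Good paths.** Call a profile *typical* if its increments are at most $C\log N$, and both $u_\ell-k\ell/r$ and $v_\ell-k\ell/r$ have oscillation at most $M/(10r)$. A typical profile satisfies
$$\min d+\min d'\ge M/(2r)\geq c\sqrt M.$$

A given part of a uniform composition is at least $j$ with probability at most $(2/3)^j$. View compositions as words in two letters and use Hoeffding's inequality as in Lemma 3.5. The oscillation condition then fails with probability at most $N^C e^{-cM^2/r^3}\le N^Ce^{-c\sqrt M}$. So at most a fraction $N^{-3}$ of the pairs of compositions is atypical.

Each path has a last profile $P$ with $\min d=0$ and a first profile $P'$ with $\min d'=0$. Call the path *good* if both are typical. At most $2r$ paths pass through any profile, so all but $Q/N$ paths are good. On a good path, $P$ precedes $P'$ and the profiles strictly between them are open. They form the *middle part* of the path, which has at most $M$ moves.

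**Connecting the ends.** Exactly one $d_\ell$ per period vanishes in $P$; label it $d_0$. The next move must raise it, so at most two paths share this $P$. We join the first open profile to $\mathbf a$ in stages.

- In stage 0, undo the move out of $P$.
- In stage $\ell=1,\dots,r-1$, for $t=u_\ell,\dots,v_\ell-1$ in turn, remove $b(\ell,t)$ and add $a(\ell,t)$. Then add $a(\ell,v_\ell)$.
- In stage $r$, add $a(0,u_0)$.

The additions are allowed because the particles of color $\mathbf b$ in line $\ell-1$ are already gone. Each stage $\ell\ge1$ lowers $\Delta$ by one. Stage $\ell$ therefore uses conductances at least $\lambda^{-(r+2-\max\{\ell,1\})}$. It has $O((\ell+1)\log N)$ edges.

A given edge occurs in stage $\ell$ for at most $(C\log N)^{2\ell+2}$ good paths. Indeed, the updated site locates line $\ell$, and the later lines can be read from the configuration. To recover $P$, it remains to give $u_\ell$ and $v_\ell$ relative to that site, and the $2\ell$ earlier increments.

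Apply Cauchy–Schwarz to each stage. The sum of $|\nabla h|$ over these connections, for all good paths, is at most
$$\sum_{\ell\geq 0}\Big((C\log N)^{2\ell+4}\,Q\,\lambda^{r+2-\max\{\ell,1\}}\,\mathrm{cap}\Big)^{1/2}\le C\log^3N\,\sqrt{Q\lambda^{r+1}\mathrm{cap}} .$$
The automorphism $b(\ell,t)\leftrightarrow a(-\ell,-t)$ exchanges $d$ with $d'$ and reverses moves. It gives the same bound for joining the last open profile to $\mathbf b$.

Let $I$ be the sum, over good paths, of the change in $h$ along the middle part. Since $h(\mathbf b)-h(\mathbf a)=1$,
$$I\ge Q(1-1/N)-C\log^3N\,\sqrt{Q\lambda^{r+1}\mathrm{cap}} .\tag{4}$$

**Conclusion.** Let $J\le QM$ be the number of moves in the middle parts. Let $\mathcal E'$ be the contribution of their $2J$ distinct edges to $\mathcal E(h)$. By Cauchy–Schwarz,
$$I\le\sqrt{2J\lambda^{r+1}\mathcal E'} .\tag{5}$$
Combining (3), (4) and (5),
$$(1-1/N)\sqrt{\tfrac12\kappa\lambda^{-r-1}}\le\sqrt{\mathcal E'}+C\log^3N\,\sqrt{\mathrm{cap}/M}.$$
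By reflection, the same holds with $\mathbf c$ in place of $\mathbf a$. Different colors or periods give disjoint sets of edges, so the terms $\mathcal E'$ add up to at most $\mathrm{cap}$. The triangle inequality in $\ell^2$ over these at most four cases proves the proposition. ∎

### 3.4 Proof of Theorem 3.1

Part (i) follows from Lemma 3.2. If $\sigma$ has no winding cluster, then $\hat\sigma$ is stable and Lemma 3.2(ii) applies. Otherwise, use Lemma 3.2(iii) with $F=p$.

For part (ii), it remains to bound $\mathrm{cap}$ from above.

**The test function.** Let $X_{\mathbf x}$ be the number of sites of color $\mathbf x$ with no occupied neighbor, and put
$$Y=\tfrac12\,(X_{\mathbf b}+M-X_{\mathbf a}-X_{\mathbf c}).$$
Removing a particle changes $Y$ by at most half the number of its loose neighbors. There are at most $5\Delta(\sigma)$ loose sites.

Let $\varepsilon=C_2\,pD/M=O(N^{-1/4}\log^2N)$. Let $\phi$ be the continuous function that equals 0 up to $\varepsilon$, equals 1 from $1-\varepsilon$ on, and is linear in between. Define
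$$f=\begin{cases}0&\text{if }\mathbf b\text{ does not wind},\\ \phi(Y/M)&\text{on }\mathcal S,\\ 1&\text{if only }\mathbf b\text{ winds}.\end{cases}$$
If $f(\sigma)\ne f(\sigma-x)$, then $\sigma-x\in\mathcal N$ or $\sigma\in\mathcal S$.

**Negligible edges.** By Lemma 3.6, edges with $\sigma-x\in\mathcal N$ contribute $O(R/N)$ to $\mathcal E(f)$. By Lemma 3.2(iii), edges with $\sigma\in\mathcal S$ not short contribute at most $CN\lambda^{-15p/14-1}=O(R/N)$.

By (2), Lemmas 3.2(ii) and 3.5(i), and $p^2\le N$, the number of configurations of type (V) or (H) with excess $m$ is at most
$$C\,\frac{N^2}{p}\,\kappa\,(CN)^m .\tag{6}$$
For type (V3), the same lemmas give $C(N/K)^3(CN)^m$, which is at most $N$ times (6).

Configurations of type (V3) that have a loose site obey (6) itself. Indeed, a column of singles and a single empty hexagon have no loose site. So one of two things happens:

- the walls have positive total defect, which is at least 2 by (2);
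- some contractible cluster has size at least 12.

In either case one factor $N$ in $(CN)^m$ can be replaced by $K^2$, which gives (6).

Call a short configuration *tame* if $m\le\log N$ and all its walls have width at most $D$. By these counts and Lemma 3.5(ii), the other short configurations contribute at most
$$CN^4R\Big(\sum_{m>\log N}(CN/\lambda)^m+N^{-10}\Big)=O(R/N),$$
provided $C_0$ is large.

**Tame configurations.** Let $\sigma$ be tame. Let $\alpha$ be the number of sites of color $\mathbf b$ in the annulus between the two walls that bound the winding region of color $\mathbf b$. The walls lie in bands of area $O(pD)$, and the hulls of the contractible clusters have total area $O(\log^2N)$. Elsewhere $\sigma$ agrees locally with a stable configuration. Hence
$$Y=\alpha+O(pD).$$

Suppose that $\sigma-x\notin\mathcal S$. Then the hexagon of $x$, together with some contractible clusters, joins two walls across the annulus containing $x$. These walls are within distance $O(\log N)$, so that annulus has area $O(pD)$.

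If $x$ has color $\mathbf b$, this gives $f(\sigma)=0=f(\sigma-x)$ for $C_2$ large. If not, the region of $x$ was the only winding region of another color, so $M-\alpha=O(pD)$ and $f(\sigma)=1=f(\sigma-x)$. The same argument gives $f(\sigma)=f(\sigma-x)$ if there are two walls and $x$ has a loose neighbor in each.

Consequently, on every edge $(\sigma,\sigma-x)$ with $\sigma$ tame,
$$|\nabla f|\le\frac{|\nabla Y|}{(1-2\varepsilon)M}.$$
By (6), tame configurations with $m\ge1$ contribute at most
$$\sum_{m\ge1}C\,\frac{N^2}{p}\,R\,\Big(\frac{CN}\lambda\Big)^m\,\frac{p+m}{M^2}=O(RN/\lambda).$$

For $m=0$, Lemma 3.5(iii) shows that only types (V) and (H) contribute. Each turn of a chain gives at most one edge with $\nabla f\neq0$, and on that edge $|\nabla Y|=1/2$.

Fix the colors on the two sides of a wall. There are $M/K$ light walls of defect zero. There are at most $\frac Mn\binom nj$ closed chains with $n$ steps of which $j$ have a given letter, and at most $2M\binom{n-2}{j-1}$ such chains with a marked turn. There are two choices for the color other than $\mathbf b$. So the number of configurations with a marked turn is at most
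$$2\cdot\frac MK\cdot2M\binom{2K-2}{K-1}=4M^2\kappa_{\rm v}\qquad\text{for type (V)},$$
$$2\cdot2\cdot\frac{M}{3L}\binom{3L}{L}\cdot2M\binom{3L-2}{L-1}=4M^2\kappa_{\rm h}\qquad\text{for type (H)}.$$
Each contributes at most $\lambda^{-r-1}/(4M^2(1-2\varepsilon)^2)$. Altogether,
$$\mathrm{cap}\le\mathcal E(f)\le R\,\big(1+O(\varepsilon+1/N+N/\lambda)\big).$$
Together with Proposition 3.7, this proves (ii). ∎

## 4 Proofs of the main results

### 4.1 Model-independent results for reversible Markov chains

We have $\pi(\sigma)P_\beta(\sigma,\sigma')=c_e/N$ on each edge $e=\{\sigma,\sigma'\}$, where $P_\beta$ is the transition matrix, and $\pi(\mathbf b)=1$. Two standard identities for reversible chains [3, Chapter 7] then read
$$\mathbb P_{\mathbf b}\big(\text{hit }\{\mathbf a,\mathbf c\}\text{ before returning to }\mathbf b\big)=\frac{\mathrm{cap}}N,\qquad \mathbb E\tau^{\mathbf b}_{\{\mathbf a,\mathbf c\}}=\frac N{\mathrm{cap}}\sum_\sigma\pi(\sigma)h(\sigma).\tag{7}$$
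We also use the variational formula
$$\rho_\beta=\frac1N\,\min_{g\text{ nonconstant}}\ \frac{\mathcal E(g)}{\min_{y\in\mathbb R}\sum_\sigma\pi(\sigma)(g(\sigma)-y)^2}.\tag{8}$$

### 4.2 Proof of Theorem 2.1

Translations and reflections of $\Lambda$ realize all permutations of the three colors. The function $h$ and its two analogues for $\mathbf a$ and $\mathbf c$ add up to 1, so $\sum\pi h=Z/3$. By (7),
$$\mathbb E\tau^{\mathbf a}_{\{\mathbf b,\mathbf c\}}=\frac{NZ}{3\,\mathrm{cap}} .\tag{9}$$
The same symmetry gives $\mathbb E\tau^{\mathbf a}_{\mathbf b}=2\,\mathbb E\tau^{\mathbf a}_{\{\mathbf b,\mathbf c\}}$, as shown in [13, Corollary 4.4]. Part (i) now follows from Theorem 3.1, since $\lambda^{-p/7}\le N^{-7}$.

For (ii), let $\tau$ be either tunneling time, and let $G$ be the time spent in stable configurations before $\tau$. By (7) and symmetry, $G$ is geometric, with mean $N/\mathrm{cap}$ or $2N/\mathrm{cap}$ respectively. This mean diverges, because $\mathrm{cap}\le M/\lambda$. Hence $G/\mathbb EG$ converges in law to $\mathrm{Exp}(1)$. Finally, $G\le\tau$, and $\mathbb EG/\mathbb E\tau=3/Z\to1$ by (9). ∎

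### 4.3 Proof of Theorem 2.2

The mean tunneling time is a rational function of $\lambda$, and it is of order $\lambda^\Gamma$ by Theorem 2.1. So $A(\Lambda)$ exists. Its estimate follows by letting $\lambda\to\infty$ in that theorem.

Taking $g=h$ in (8) gives $\rho_\beta\le3\,\mathrm{cap}/(2N)$. For the converse, let $\bar g$ be the average of $g$ over the stable configurations, and put $S=\sum_{\mathbf x}(g(\mathbf x)-\bar g)^2$. The network reduced to these three configurations is a triangle with conductances $\mathrm{cap}/2$. Therefore $\mathcal E(g)\ge\frac32\,\mathrm{cap}\cdot S$.

By [13, Theorem 3.1(iii)], every other $\sigma$ is joined to a stable configuration by a path on which $\Delta\le\Delta(\sigma)+p$. With constants now depending on $\Lambda$, it follows that
$$\pi(\sigma)(g(\sigma)-\bar g)^2=O\big(\lambda^p\mathcal E(g)+S/\lambda\big).$$
Since $\mathrm{cap}$ is of order $\lambda^{-p-1}$, formula (8) gives $\rho_\beta\ge(1-O(1/\lambda))\,3\,\mathrm{cap}/(2N)$. Now use (9). ∎

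### 4.4 Proof of Theorem 2.3

Here $M=2K^2$, and the horizontal term of $R$ is at most $(C/\lambda)^KR$. We use the profiles of Subsection 3.3 with $(r,k)=(K,0)$. The sequence $v$ is constant, and only $u$ moves. By Theorem 3.1 and (3),
$$\lambda^{K+1}\mathrm{cap}=O(Q/M).\tag{10}$$

**Part (i).** Given $u$, at most $2K-(\max u-\min u)$ values of $v$ give an open profile. Let $\nu(u)\le K$ be the number of moves out of $u$. Its average over compositions is at least $K/2$, and $\sum_u\nu(u)=KQ$.

For a uniform composition, $u_{\lfloor K/2\rfloor}-u_0$ is asymptotically normal with variance of order $K$. So for small $c$, at least half of $\sum_u\nu(u)$ comes from sequences with $\max u-\min u\ge c\sqrt K$. Hence
$$J\le QM(1-c/\sqrt K).$$
Using this in (5) gives $\mathrm{cap}\ge R(1+cN^{-1/4})$ for large $K$. Since $Z=3+O(1/N)$, the claim follows from (9).

**Part (ii).** We find two more families of edges that carry energy.

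For an integer $\delta\in[10,\sqrt K]$, trim each good path so that it runs from its last profile with $\min d=\delta$ to its first with $\min d'=\delta$. Discard the $O(Q/N)$ paths whose new starting profile is atypical. Trimming cuts off $O(\delta KQ)$ moves. By Cauchy–Schwarz and (10), these account for a change $o(Q)$ in $h$. So by (4), the total change in $h$ along the trimmed paths is at least $(1-o(1))Q$.

*Vacancies.* For each move $\sigma\to\sigma'$ of a trimmed path, choose exactly $M'=M-CK$ particles $z$ at distance more than 10 from the walls. The same move leads from $\sigma-z$ to $\sigma'-z$, through two edges of conductance $\lambda^{-K-2}$. All these edges are distinct.

The changes in $h$ along the original and the new move differ by gradients on the edges $(\sigma,\sigma-z)$ and $(\sigma',\sigma'-z)$. Such edges are used at most $2QM^2$ times in all, and each at most $2K$ times. By Cauchy–Schwarz and (10), their total effect is $O(Q\sqrt{KM})=o(QM)$.

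The total change in $h$ along the at most $2QMM'$ new edges is therefore at least $(1-o(1))QM'$. Their contribution to $\mathcal E(h)$ is at least
$$(1-o(1))\,\frac M\lambda\cdot\frac{\kappa_{\rm v}}{2\lambda^{K+1}} .$$

*Bumps on the light wall.* Choose one of the $K(K-1)$ cyclic intervals $[\ell_1,\ell_1+j)$ with $1\le j<K$. Remove $a(\ell,v+1)$ for $\ell_1\le\ell\le\ell_1+j$, and add $b(\ell,v)$ for $\ell_1\le\ell<\ell_1+j$. This raises $\Delta$ by one. Each trimmed path can be run with this bump in place, on edges of conductance $\lambda^{-K-2}$. Again all these edges are distinct.

At both ends of each trimmed path, connect the original configuration to the bumped one by making the updates in order of increasing $\ell$. This takes at most $2K$ edges, each of conductance at least $\lambda^{-K-2}$. The connecting edges are used $O(QK^3)$ times in all, and each $O(K)$ times.

A connecting edge determines the underlying profile, so it occurs for at most two values of $\delta$. Choose $\delta$ so that the connecting edges contribute $O(\mathrm{cap}/\sqrt K)$ to $\mathcal E(h)$. By Cauchy–Schwarz and (10), their total effect is
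$$O\Big(QK^2\sqrt{\lambda/(M\sqrt K)}\Big)=o(QK^2).$$
As for vacancies, the bumped paths then contribute at least
$$(1-o(1))\,\frac{K^2}\lambda\cdot\frac{\kappa_{\rm v}}{2\lambda^{K+1}} .$$

These two families are disjoint from each other and from the middle parts. Adding their reflections, in which $\mathbf c$ replaces $\mathbf a$, we obtain
$$\mathrm{cap}\ge R\Big(1+\frac{M+K^2}{\lambda}-o(1)\Big)=R\Big(1+\frac1{2\theta}-o(1)\Big).$$
On the other hand, Lemma 3.2 gives
$$\frac Z3\le1+\frac M\lambda+O\Big(\frac{N^2}{\lambda^2}\Big)+o(1)=1+\frac1{3\theta}+O(\theta^{-2})+o(1).$$
By (9), the upper limit in (ii) is at most $1-\frac1{6\theta}+O(\theta^{-2})$. This is at most $1-\frac1{7\theta}$ for large $\theta$. ∎
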